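\documentclass[12pt]{amsart}
\usepackage{parskip}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\cd}{cd}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{Serre's injectivity question over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

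\begin{document}

\begin{abstract}
Let $k$ be a $p$-adic field with $p\neq 2$ and let $K=k\ls{t_1}\cdots\ls{t_n}$. We show that a torsor under an arbitrary connected linear algebraic group over $K$ has a rational point as soon as it has a zero-cycle of degree one. This answers Serre's injectivity question over these fields. We also obtain the norm principle for all reductive groups over $K$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field and $G$ a connected linear algebraic group over $K$. Given finite extensions $L_1,\ldots,L_m$ of $K$ whose degrees have greatest common divisor $1$, consider the restriction map
\[\HH^1(K,G)\longrightarrow \prod_{i=1}^m \HH^1(L_i,G).\]
We say that \textit{Serre's property} holds for $G$ if all these maps have trivial kernel. Equivalently, every $G$-torsor over $K$ with a zero-cycle of degree $1$ has a $K$-point. If the property holds for all inner forms of $G$, then the maps are injective. Serre's injectivity question (\cite{Se95}, \S 2.4) asks whether this is always so.

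For $\mathrm{PGL}_n$, the property follows from restriction and corestriction in the Brauer group. For special orthogonal groups it comes from Springer's theorem on odd degree extensions, and for unitary groups from the theorem of Bayer-Fluckiger and Lenstra (\cite{BL90}). Black proved it for simply connected and adjoint groups of classical type (\cite{Bl11}). Bhaskhar related the question to the norm principle and settled it for reductive groups of types $A$, $B$, $C$ and for quasi-split groups without $E_8$ factors (\cite{Bh16}). Scavia has added factors of type $D_n$ which come from quadratic forms (\cite{Sc26}). These results do not cover general groups of type $D_n$ or general exceptional groups.

One can instead restrict the field and allow all groups. Sansuc gave a positive answer over number fields and $p$-adic fields (\cite{Sa81}), using what is known there about $\HH^1$ of simply connected groups. Fields of iterated Laurent series are a natural next case. Their cohomological dimension is unbounded, simply connected groups have many torsors over them, and nearby statements are known to fail. Indeed, there are homogeneous spaces with a zero-cycle of degree $1$ and no rational point over $\mathbb{C}\ls{t_1}\ls{t_2}$ (\cite{Fl04}), and projective ones over $\mathbb{Q}_p\ls{t}$ (\cite{Pa05}). On the positive side, Ofek, Reichstein and Scavia answered Serre's question, and a more general one of Totaro, over $k\ls{t_1}\cdots\ls{t_n}$ when $k$ is algebraically closed of good characteristic and $G$ is defined over $k$ (\cite{ORS26}).

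In this paper we answer Serre's question for all connected linear groups over $K=k\ls{t_1}\cdots\ls{t_n}$, where $k$ is a $p$-adic field with $p\neq 2$ or a field of characteristic $0$ and cohomological dimension $\leq 1$ (cf.\ Theorem \ref{main} and Corollary \ref{cor-fields}). The group need not be defined over $k$ and its type is arbitrary; anisotropic groups of type $E_8$ are included. We do not settle the question over arbitrary fields, and our proof does not cover $p=2$.

The proof is an induction on $n$ with two ingredients. The first holds over any field $E$ of characteristic $0$: Serre's property passes from reductive groups over $E$ to absolutely almost simple simply connected groups over $E\ls{t}$ (cf.\ Theorem \ref{hensel}). The second is a norm principle for groups of all types, which leads back from simply connected groups to reductive ones (cf.\ Theorem \ref{npspecial}). The use of a norm principle for this purpose goes back to \cite{Bh16}.

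\subsection*{Notations}
Fields have characteristic $0$, except possibly for residue fields denoted by $\kappa$. Reductive groups are connected, and $G^{\ad}$ is the adjoint group of $G$. Trialitarian groups of type $D_4$ are counted as exceptional. For a prime $q$, a field is \textit{$q$-special} if its absolute Galois group is a pro-$q$ group. We write $F_q$ for the fixed field of a Sylow pro-$q$ subgroup of $\Gal(\overline{F}/F)$. An $F$-variety has a zero-cycle of degree $1$ if and only if it has a point over every $F_q$.

A field is \textit{admissible of level $n$} if it is isomorphic to $k\ls{t_1}\cdots\ls{t_n}$, where $k$ is a complete discretely valued field of characteristic $0$ whose residue field is perfect, of characteristic $\neq 2$ and of cohomological dimension $\leq 1$. This class is closed under finite extensions. Over such a field $k$, and hence over its algebraic extensions, simply connected semisimple groups have trivial $\HH^1$, and anisotropic absolutely almost simple groups are of type $A$ (\cite{BT87}, \S 4).

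\section{Reductions}

\subsection{The norm principle}
Let $G$ be a reductive group over $F$ with center $Z$. For a field extension $L/F$, set
\[\cN_G(L):=\Ker\left(\HH^1(L,Z)\to \HH^1(L,G)\right).\]
This is the image of the connecting homomorphism $\delta: G^{\ad}(L)\to \HH^1(L,Z)$. Two classes in $\HH^1(L,Z)$ have the same image in $\HH^1(L,G)$ exactly when they agree modulo $\cN_G(L)$.

We say that the \textit{norm principle} holds for $G$ if the corestriction $\N_{L/F}$ maps $\cN_G(L)$ into $\cN_G(F)$ for all finite extensions $L/F$. For semisimple $G$, this is equivalent to the norm principle for an associated homomorphism from a reductive group to a torus (\cite{Me96}; \cite{BCM19}, Lemma 2.1). We use the following results.

\begin{theorem}
\label{known}
Let $G/F$ be absolutely almost simple and simply connected.
\begin{enumerate}
\item \textup{(\cite{BM00}, Theorem 1.1)} The norm principle holds if $G$ is not of type $D_n$ \textup{(}$n\geq 4$\textup{)}, $E_6$ or $E_7$.
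\item \textup{(\cite{Sc26}, Theorem 1.1)} It holds if $G$ is the spinor group of an even dimensional quadratic form.
\item \textup{(\cite{Gi97}, Theorem A)} If $L/F$ is finite and $g\in G^{\ad}(L)$ is $R$-equivalent to $1$, then $\N_{L/F}(\delta(g))\in \cN_G(F)$.
\end{enumerate}
\end{theorem}

We need (2) only over algebraic extensions of admissible fields, where it already follows from (\cite{BCM19}, Theorem 5.1). Part (3) has the following consequence.

\begin{corollary}
\label{cocharacter}
In Theorem \ref{known}, suppose that $Z=\mu_q$ with $q$ prime. If $G^{\ad}_L$ has a cocharacter which does not lift to $G_L$, for instance if $G_L$ is split, then $\N_{L/F}(\HH^1(L,Z))\subseteq \cN_G(F)$.
\end{corollary}

\begin{proof}
Let $\nu$ be the cocharacter. The map $a\mapsto\delta(\nu(a))$ from $L^*$ to $\HH^1(L,\mu_q)$ is onto, and each $\nu(a)$ is $R$-equivalent to $1$.
\end{proof}

\begin{lemma}
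\label{subgroups}
\begin{enumerate}
\item Let $G/F$ be reductive and let $\prod R_{F_i/F}(G_i)$ be the simply connected cover of its derived group, with $G_i$ absolutely almost simple. If the norm principle holds for each $G_i$, then it holds for $G$.
\item Let $G/F$ be semisimple, let $M\subseteq G^{\ad}$ be a reductive $F$-subgroup and let $\tilde M$ be the identity component of its preimage in $G$. If the norm principle holds for $\tilde M$, then $\N_{L/F}(\delta(M(L)))\subseteq \cN_G(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Shapiro's lemma, the norm principle holds for $G'=\prod R_{F_i/F}(G_i)$. The group $\cN_G$ is the image of $\cN_{G'}$ under the map induced by $Z(G')\to Z$, and this map commutes with corestriction.

(2) For $g\in M(L)$, the class $\delta(g)$ comes from some $\lambda\in\HH^1(L,\tilde M\cap Z)$ which dies in $\HH^1(L,\tilde M)$. As $\tilde M\cap Z$ is central in $\tilde M$, the class $\N_{L/F}(\lambda)$ dies in $\HH^1(F,\tilde M)$ and hence in $\HH^1(F,G)$.
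\end{proof}

\subsection{Reduction to simply connected groups and to $q$-special fields}

\begin{proposition}
\label{reduction}
Suppose that for every finite extension $F'/F$,
\begin{enumerate}
\item Serre's property holds for all absolutely almost simple simply connected groups over $F'$, and
\item the norm principle holds for all reductive groups over $F'_q$, for all primes $q$.
\end{enumerate}
Then the norm principle holds for all reductive $F$-groups, and Serre's property holds for all connected linear $F$-groups.
\end{proposition}

\begin{proof}
By Shapiro's lemma, (1) extends to all simply connected semisimple groups. Let $G$ be such a group over $F'$, let $L/F'$ be finite and let $\lambda\in\cN_G(L)$. By (2), the $G$-torsor defined by $\N_{L/F'}(\lambda)$ has a point over each $F'_q$. By (1), it is trivial. Lemma \ref{subgroups} now gives the norm principle for all reductive groups over all $F'$.

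Let $G$ be a connected linear $F$-group. Suppose that $\xi\in\HH^1(F,G)$ dies over extensions $L_i/F$ of degrees $d_i$, with $\sum a_id_i=1$. Dividing by the unipotent radical does not change $\HH^1$, so we may take $G$ reductive. Let $\tilde G$ be the simply connected cover of $G^{\ad}$ and $\mu$ its center.

We first show that the image $\xi^{\ad}$ of $\xi$ in $\HH^1(F,G^{\ad})$ is trivial. Its boundary in $\HH^2(F,\mu)$ is killed by each $d_i$, so $\xi^{\ad}$ lifts to some $\tilde\xi\in\HH^1(F,\tilde G)$. Over $L_i$, the class $\tilde\xi$ comes from some $\lambda_i\in\HH^1(L_i,\mu)$. Over each field factor of $L_i\otimes_F L_j$, the classes $\lambda_i$ and $\lambda_j$ agree modulo $\cN_{\tilde G}$. Corestricting to $L_i$ and using the norm principle, we get
\[\N_{L_j/F}(\lambda_j)_{L_i}\equiv \lambda_i^{d_j} \pmod{\cN_{\tilde G}(L_i)}.\]
Set $\lambda=\prod_j \N_{L_j/F}(\lambda_j)^{a_j}$. Then $\lambda_{L_i}\equiv\lambda_i$, so $\lambda^{-1}\cdot\tilde\xi$ dies over every $L_i$. By (1) it is trivial, and hence so is $\xi^{\ad}$.

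Thus $\xi$ comes from some $z\in \HH^1(F,Z(G))$, and $z_{L_i}\in\cN_G(L_i)$. The norm principle gives $z^{d_i}\in\cN_G(F)$ for all $i$. Therefore $z\in\cN_G(F)$ and $\xi$ is trivial.
\end{proof}

\section{Over complete discretely valued fields}
In this section, $E$ is any field of characteristic $0$ and $F=E\ls{t}$.

\begin{theorem}
\label{hensel}
Assume that Serre's property holds for all reductive groups over $E$. Then it holds for every absolutely almost simple simply connected group $G$ over $F$.
\end{theorem}

For $G$ of classical type, the conclusion holds over any field of characteristic $\neq2$ by \cite{Bl11}. So let $G$ be exceptional, and fix a $G$-torsor $P$ over $F$ with a zero-cycle of degree $1$.

\subsection{Lemmata}
We first show that the zero-cycle can be chosen with unramified support.

\begin{lemma}
\label{unramified}
For every prime $q$, there is a finite extension $E_1/E$ of degree prime to $q$ such that $P(E_1\ls{t})\neq\emptyset$.
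\end{lemma}

\begin{proof}
Set $F'=E_q\ls{t}$. This is the completion of the henselian field $F\otimes_E E_q$. As $P$ is smooth, it is enough to find an $F'$-point. The extensions of $F'$ of degree $m$ prime to $q$ are the fields $F'(t^{1/m})$, and $P$ has a point over one of them. Let $e\in\{1,2,3\}$ be the ramification index of the smallest extension of $F'$ over which $G$ is of inner type.

\textbf{Case 1}: $e\in\{1,q\}$. Let $G_0$ be the split form of $G$. The pair $(G,P)$ is classified by an element of $\HH^1(F',\cA)$, where $\cA=G_0\rtimes \Aut(G_0)$. By \cite{CGR08}, it is represented by a cocycle with values in a finite $E_q$-subgroup of $\cA$. We have $\Gal(\overline{F'}/F')=\hat\Z(1)\rtimes\Gal(\overline E/E_q)$. Replace $\cA$ by its twist by the restriction of the cocycle to the second factor. Our class then becomes $x_*(t)$, for an $E_q$-homomorphism $x:\mu_N\to\cA$ and the Kummer class $(t)\in\HH^1(F',\mu_N)$.

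Write $N=q^ar$ with $q\nmid r$, and let $x_1$, $x_2$ be the restrictions of $x$ to $\mu_{q^a}$, $\mu_r$. By the assumption on $e$, the image of $x_2$ lies in the semisimple group $\cA^\circ$. The fixed group of $x_1$ in the simply connected cover of $\cA^\circ$ is connected (\cite{St68}, Theorem 8.1). So the component group of the centralizer $C$ of $x_1$ in $\cA^\circ$ is a $q$-group, and $x_2$ takes values in $C^\circ$.

The image of $x_2$ is geometrically cyclic, so it lies in the center of its own connected centralizer in $C^\circ$. It therefore lies in an $E_q$-torus of $C^\circ$. Let $Y$ be the cocharacter lattice of this torus. Then $x_2$ is a Galois invariant element of $Y/rY$. Since the Galois group is pro-$q$, it lifts to an invariant element of $Y$. Hence $x$ factors through $\mu_{q^a}\times\mathbb{G}_m$, and Hilbert's Theorem 90 gives $x_*(t)=(x_1)_*(t)$.

Choose a multiple $m'$ of $m$ with $m'\equiv 1 \bmod q^a$. The class $(x_1)_*(t)$ is unchanged by the substitution $t\mapsto t^{m'}$. This substitution is the scalar extension to $F'(t^{1/m'})$, which trivializes $P$. So $P(F')\neq\emptyset$.

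In the two remaining cases, Case 1 applies over $F''=F'(t^{1/e})$ and shows that $P(F'')\neq\emptyset$.

\textbf{Case 2}: $e=2$ and $q\neq 2$. Let $\tau$ generate $\Gal(F''/F')$. The variety $R_{F''/F'}(P)$ is unirational, so there is $a\in P(F'')$ with $\tau(a)=ah$ and $h$ regular semisimple. Since $\tau(h)=h^{-1}$, the maximal torus $T$ containing $h$ is defined over $F'$. Thus $P$ comes from a class in $\HH^1(F',T)$ which is killed by $2$. This class also dies over the maximal unramified extension of $F'$, which has cohomological dimension $1$ and is a pro-$q$ extension. So the class is trivial.

\textbf{Case 3}: $e=3$ and $q\neq 3$. Here $G$ is trialitarian, with associated cubic field $F''$. Inertia has neither invariants nor coinvariants on the center $\mu$, so $\HH^i(F',\mu)=0$ for all $i$. Hence $G$ is the twist of its quasi-split form $G_1$ by some $\xi\in\HH^1(F',G_1)$, and $P$ corresponds to a class $\xi'\in\HH^1(F',G_1)$ which agrees with $\xi$ over $F''$. We must show that $\xi=\xi'$.

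Elements of $\HH^1(F',G_1)$ are twisted compositions $V$ of rank $8$ over $F''$. Each gives an Albert algebra $F''\oplus V$, which is reduced because $\HH^3(F',\Z/3)=0$. This implies that $V$ is similar to the twisted composition attached to an octonion algebra (\cite{KMRT98}, \S\S 36, 38, 40; \cite{SV00}, Chapters 4 and 6). Similar compositions differ by an element of $\HH^1(F',\mu)=0$. So $\xi$ and $\xi'$ come from $\HH^1(F',G_2)$.

The Rost invariant of $G_1$ restricts to that of $G_2$, which is killed by $2$ and classifies octonion algebras. The invariants of $\xi$ and $\xi'$ agree over the cubic extension $F''$, so they are equal. Thus $\xi=\xi'$.
\end{proof}

A flag variety can have a zero-cycle of degree $1$ without having a rational point (\cite{Pa05}). We will arrange to meet only the following ones.

\begin{lemma}
\label{flags}
Let $X$ be a variety of parabolic subgroups of an absolutely almost simple group $M$, and suppose that $X$ has a zero-cycle of degree $1$. Then $X$ has a rational point in each of the following cases:
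\begin{enumerate}
\item $M$ is of inner type $A$;
\item $M$ is of classical type $B$, $C$ or $D$, and $X$ is a form of the variety of isotropic subspaces of dimension $r\leq 3$;
\item $M$ is of outer type $A$, and $X$ corresponds to the two end vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the existence of a point is a divisibility condition on the index of a central simple algebra, which can be checked one prime at a time.

In (2), the index of the underlying algebra with involution divides $r$, so it is $1$ or $2$. The Witt index is then unchanged by extensions of odd degree. This follows from Springer's theorem, except for orthogonal involutions of index $2$, where it is the main theorem of \cite{PSS01}.

In (3), the underlying algebra is split. We apply Springer's theorem to the trace form of the hermitian form.
\end{proof}

\subsection{Stable facets}
Let $F^{\nr}$ be the maximal unramified extension of $F$ and let $\Gamma=\Gal(\overline E/E)$ be its Galois group. Let $\Delta$ be the local Dynkin diagram of $G$ over $F^{\nr}$. The \textit{type} of a facet in the building of $G$ over $F^{\nr}$ is the set of types of its vertices. It is a nonempty subset of $\Delta$, and it is preserved by $G(F^{\nr})$.

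Since $\HH^1(F^{\nr},G)=1$, a $G$-torsor $Q$ is given by a cocycle $\Gamma\to G(F^{\nr})$. This cocycle twists the action of $\Gamma$ on the building and leaves the action on $\Delta$ unchanged. Call a facet \textit{$Q$-stable} if it is stable under the twisted action. We recall the following from (\cite{BT84}, \S\S 4.6, 5.1, 5.2) and (\cite{BT87}, \S 3).
\begin{enumerate}
\item[(B1)] Maximal $Q$-stable facets exist, and they are conjugate under the $F$-points of the twisted group. Let $S(Q)\subseteq\Delta$ be their type. The types of $Q$-stable facets are the nonempty $\Gamma$-stable subsets of $S(Q)$. Two $Q$-stable facets of the same type are conjugate under the $F$-points of the twisted group.
\item[(B2)] Let $f$ be a $Q$-stable facet of type $\theta$. Its stabilizer is a parahoric subgroup, whose reductive quotient $M_f$ is a reductive $E$-group with Dynkin diagram $\Delta\setminus\theta$. The parabolic subgroups of $M_f$ correspond, compatibly with $\Gamma$, to the facets having $f$ as a face. So for a $\Gamma$-stable set $\theta'\subseteq\Delta\setminus\theta$, the associated flag variety $X(f,\theta')$ of $M_f$ has an $E$-point if and only if $\theta'\subseteq S(Q)$.
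\item[(B3)] The first cohomology set of $\Gamma$ in this parahoric subgroup is $\HH^1(E,M_f)$.
\end{enumerate}
We write $1$ for the trivial torsor.

\begin{proposition}
\label{commontype}
$S(P)\cap S(1)\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose not. Choose a $\Gamma$-orbit in each of the two sets and call them $\theta$, $\theta'$, in either order. Let $f$ be a facet of type $\theta$ which is stable for the corresponding torsor. By (B2), the variety $X(f,\theta')$ has no $E$-point. Over the fields $E_1\ls{t}$ of Lemma \ref{unramified}, the two torsors are isomorphic, so $X(f,\theta')$ has an $E_1$-point. Thus it has a zero-cycle of degree $1$.

This variety is a Weil restriction of a flag variety of an absolutely simple group, whose diagram is a component of $\Delta\setminus\theta$ meeting $\theta'$. We reach a contradiction if Lemma \ref{flags} applies for one of the two orders.

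Call an orbit $\theta$ \textit{linear} if every component of $\Delta\setminus\theta$ is of type $A$ and is fixed pointwise by its stabilizer in $\Gamma$. By Lemma \ref{flags}(1), neither of our orbits is linear.

The Coxeter graph of $\Delta$ is $\tilde F_4$ for ramified groups of type ${}^2E_6$ and $\tilde G_2$ for ramified trialitarian groups. Otherwise it is that of the extended Dynkin diagram of $G$. There is at most one non-linear orbit for $\tilde G_2$, and also for $\tilde D_4$ and $\tilde E_6$ when $\Gamma$ acts with an element of order $3$. This disposes of all trialitarian groups.

The other cases are listed below, in Bourbaki's numbering with extra vertex $0$. The second column gives the order of the image of $\Gamma$ in $\Aut(\Delta)$. For a pair $(\theta\,|\,\theta')$, the last column gives the component of $\Delta\setminus\theta$ meeting $\theta'$, and the integer $r$ of Lemma \ref{flags}(2).

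\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l|l}
$\Delta$ & $\Gamma$ & non-linear orbits & $(\theta\,|\,\theta')$ & component \\
\hline
$\tilde F_4$ & $1$ & $0,1,4$ & $(1|0)$ & $A_1$\\
 & & & $(4|0),(4|1)$ & $B_4$ or $C_4$, $r=1,2$\\
\hline
$\tilde E_6$ & $1$ & $0,1,6$ & & \\
\hline
$\tilde E_6$ & $2$ & $0,2,\{1,6\}$ & $(2|0)$ & $A_1$\\
 & & & $(1,6|0),(1,6|2)$ & $D_5$, $r=1,2$\\
\hline
$\tilde E_7$ & $1$ & $0,1,6,7$ & $(1|0),(6|7)$ & $A_1$\\
 & & & $(1|7),(6|0),(1|6)$ & $D_6$, $r=1,1,2$\\
\hline
$\tilde E_7$ & $2$ & $\{0,7\},\{1,6\},2$ & $(1,6|0,7)$ & $A_1$\\
 & & & $(1,6|2)$ & $D_4$, $r=1$\\
 & & & $(2|0,7)$ & ${}^2A_7$, end vertices\\
\hline
$\tilde E_8$ & $1$ & $0,8,7,6,1$ & $(8|0),(7|0),(7|8)$ & inner type $A$\\
 & & & $(6|0),(6|8),(6|7)$ & inner type $A$\\
 & & & $(1|0),(1|8),(1|7)$ & $D_8$, $r=1,2,3$\\
 & & & $(6|1)$ & $D_5$, $r=1$
\end{tabular}
\end{center}

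Lemma \ref{flags} applies to every pair in the table. The only pairs left out are pairs of special vertices of $\tilde E_6$ or $\tilde E_7$, with $\Gamma$ acting trivially on $\Delta$.

In that situation $G$ is of inner type, with center $\mu_q$ for $q=3$ or $2$. Take $\theta\subseteq S(1)$. The vertex $f$ is hyperspecial, and $X(f,\theta')$ has a point over some $E_1/E$ of degree prime to $q$. By Hensel's lemma, $G$ has a maximal parabolic subgroup over $E_1\ls{t}$ which is defined by a minuscule coweight. Corollary \ref{cocharacter} shows that $(t)=\delta(g)$ for some $g\in G^{\ad}(F)$.

The element $g$ generates the cokernel $\Z/q$ of $G(F^{\nr})\to G^{\ad}(F^{\nr})$, so it permutes the special vertices of $\Delta$ cyclically. It also preserves $S(1)$. Hence $S(1)$ contains all special vertices, and in particular $\theta'$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{hensel}}
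Let $\theta=S(P)\cap S(1)$ and let $f$ be a $1$-stable facet of type $\theta$. There is also a $P$-stable facet of type $\theta$, and it is conjugate to $f$ under $G(F^{\nr})$. So $P$ is given by a cocycle $c$ with values in the stabilizer of $f$. Let $\xi\in\HH^1(E,M_f)$ be its class, as in (B3).

Let $E_1$ be as in Lemma \ref{unramified}. On $\Gal(\overline E/E_1)$ we have $c_\gamma=g^{-1}\gamma(g)$ for some $g\in G(F^{\nr})$. Then $gf$ is stable under this Galois group. By (B1), we have $gf=hf$ for some $h\in G(E_1\ls{t})$. The element $h^{-1}g$ stabilizes $f$ and has the same coboundary as $g$. So $\xi$ dies over $E_1$.

This holds for every prime $q$. Serre's property for $M_f$ now shows that $\xi$ is trivial, and hence so is $P$. \qed

\section{The norm principle over $q$-special fields}

\begin{theorem}
\label{npspecial}
Let $K$ be a $q$-special algebraic extension of an admissible field. Then the norm principle holds for every reductive group over $K$.
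\end{theorem}

We attach to a group over $K$ a finite abelian group of automorphisms, namely the image of inertia. This is the point of view of \cite{RY00}, of the theory of loop torsors (\cite{GP13}) and of \cite{ORS26}. We then show that, with very few exceptions, a class $\delta(g)$ comes from the connected centralizer of one of these automorphisms.

\subsection{The image of inertia}
In this subsection, $K$ is a $q$-special field with a henselian valuation whose residue field $\kappa$ is perfect of characteristic $\neq q$. For an algebraic extension $L/K$, we write $\cO_L$, $\kappa_L$ and $I_L$ for the valuation ring, residue field and inertia group of $L$. All extensions of $K$ are tame. So $I_K$ is abelian, and conjugation by an element of $\Gal(\overline K/K)$ raises elements of $I_K$ to a power prime to $q$.

Let $G/K$ be absolutely almost simple and simply connected, with center $\mu$ of $q$-power order. Let $G_0$ be the Chevalley group scheme of the same type.

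\begin{lemma}
\label{finitecocycle}
$G$ is the twist of $G_0$ by a cocycle $\eta$ with values in a finite $q$-subgroup of $\Aut(G_0)(\cO_{K^{\nr}})$.
\end{lemma}

\begin{proof}
We follow the method of \cite{CGR08}. Let $T_0$ be the split maximal torus of $G_0^{\ad}$ and $N$ its normalizer in $\Aut(G_0)$. The choice of a maximal torus $T$ of $G^{\ad}$ gives a cocycle with values in $N$, whose image in $N/T_0$ is a $q$-group. The finite group $N(\Z)$ maps onto $N/T_0$. So the cocycle takes values in $T_0\Pi$ for some $q$-subgroup $\Pi$ of $N(\Z)$.

For $a\geq1$, put $S_a=T_0[q^a]\,\Pi$. The twist of $T_0\Pi/S_a$ is a torsor under $T/T[q^a]\simeq T$, and its class is $q^{a-1}$ times the class obtained for $a=1$. It vanishes for large $a$, as $K$ is $q$-special. The cocycle is then equivalent to one with values in $S_a$.
\end{proof}

We identify $G$ with $G_0$ over $\overline K$ by means of $\eta$. The restriction of $\eta$ to $I_K$ is a homomorphism. For a finite extension $L/K$, set
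\[A_L:=\eta(I_L)\subseteq \Aut(G)(\overline K).\]
The cocycle relation gives $\eta_\gamma\,\gamma(\eta_\iota)\,\eta_\gamma^{-1}=\eta_{\gamma\iota\gamma^{-1}}$ for $\iota\in I_K$. So the Galois conjugates of any $x\in A_K$ are powers $x^j$ with $j$ prime to $q$. In particular, the identity component $M_x$ of the fixed group of $x$ in $G^{\ad}$ is a reductive $K$-subgroup. It is a proper subgroup if $x\neq 1$.

Let $X$ be a smooth quasi-projective $\Z$-scheme with an action of $\Aut(G_0)$. The fixed scheme of $A_L$ in $X$ is smooth over $\cO_{L^{\nr}}$, and the twisted Galois action on it factors through $\Gal(L^{\nr}/L)$. So it descends to a smooth $\cO_L$-scheme, whose generic fibre lies in the twist of $X$ by $\eta$. For $X=G_0^{\ad}$, we denote this $\cO_L$-scheme by $H$.

For $g\in H(\cO_L)$, choose a lift $\tilde g\in G_0(\cO_{L^{\nr}})$ and define a cocycle
\[\phi_g: A_L\to\mu(\overline K),\qquad x\mapsto \tilde g^{-1}x(\tilde g).\]
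On inner automorphisms, $\phi_g$ is a homomorphism which does not depend on the lift. By construction,
\begin{equation}
\label{residue}
\text{the restriction of $\delta(g)$ to $I_L$ is represented by $\phi_g\circ\eta$.}
\end{equation}

\begin{lemma}
\label{integral}
Suppose that $G_L$ is anisotropic. Then the special fibre of $H$ has no nontrivial cocharacter over $\kappa_L$, and $\cN_G(L)=\delta(H(\cO_L))$.
\end{lemma}

\begin{proof}
We claim that the twisted action of $\Gal(\overline K/L)$ stabilizes no proper parabolic subgroup of $G_0^{\ad}$ over $\overline\kappa$. Let $X$ be the scheme of proper parabolic subgroups. A stable one would be a $\kappa_L$-point of the smooth $\cO_L$-scheme attached above to $X$. By Hensel's lemma, it would lift to a proper parabolic subgroup of $G_L$. This proves the claim. The first assertion follows, since a nontrivial cocharacter would define a stable proper parabolic subgroup.

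Let $g\in G^{\ad}(L)$. It extends to an $\cO_{\overline K}$-point of the wonderful compactification of $G_0^{\ad}$ (\cite{DS99}), and its reduction is fixed by the twisted action. A point of the boundary canonically determines a proper parabolic subgroup, namely the first projection of its reduced stabilizer in $G_0^{\ad}\times G_0^{\ad}$. By the claim, the reduction of $g$ is not on the boundary. So it is a point of $H(\kappa_L)$, which lifts to some $h\in H(\cO_L)$.

The element $h^{-1}g$ reduces to $1$. Since $G_0\to G_0^{\ad}$ is \'etale over $\cO_{\overline K}$, this element has a unique lift which reduces to $1$. By uniqueness, the lift lies in $G(L)$. Hence $\delta(g)=\delta(h)$.
\end{proof}

\begin{lemma}
\label{small}
Suppose that $G$ is of type $D_n$ \textup{(}$n\geq4$\textup{)}, $E_6$ or $E_7$, and that $g\in H(\cO_L)$ lies in no $M_x$ with $1\neq x\in A_L$. Then $\phi_g$ is injective on $A_L\cap G^{\ad}$, and $|A_L|\leq|\mu|$.
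\end{lemma}

\begin{proof}
If $\phi_g(x)=1$, then $\tilde g$ lies in the fixed group of $x$ in $G$. This group is connected (\cite{St68}, Theorem 8.1), so $g\in M_x$ and $x=1$.

It remains to bound $|A_L|$ when $A_L$ contains an outer automorphism $y$. As $A_L$ is a $q$-group, $G$ is then of type $D_n$ and $A_L\cap G^{\ad}$ has index $2$ in $A_L$. For inner $x\in A_L$, the equality $\phi_g(xy)=\phi_g(yx)$ shows that $y$ fixes $\phi_g(x)$. But $y$ fixes only two elements of $\mu$. So $|A_L|\leq 4$.
\end{proof}

\subsection{Proof of Theorem \ref{npspecial}}
By Lemma \ref{subgroups}(1), we may take $G$ absolutely almost simple and simply connected, with center $\mu$. We use induction on $\dim G$, over all fields as in the theorem at once. If $q$ does not divide $|\mu|$, there is nothing to prove. By Theorem \ref{known}(1), we are left with type $E_6$ for $q=3$, and types $D_n$ ($n\geq4$) and $E_7$ for $q=2$.

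A finite extension $L/K$ is a tower of cyclic extensions of degree $q$, so we may assume that $[L:K]=q$. Call $g\in G^{\ad}(L)$ \textit{good} if $\N_{L/K}(\delta(g))\in\cN_G(K)$. Good elements form a subgroup. It contains the elements $R$-equivalent to $1$, by Theorem \ref{known}(3). It contains $M(L)$ for every proper reductive $K$-subgroup $M$ of $G^{\ad}$, by induction and Lemma \ref{subgroups}. We must show that every $g$ is good.

\subsection*{Case I : $q=3$}
Here $G$ is of inner type $E_6$, and $\delta(g)=(\lambda)$ for some $\lambda\in L^*$. By Corollary \ref{cocharacter}, it suffices to show that $\lambda$ is a norm from a finite extension of $L$ which splits $G$.

Let $D$ be a Tits algebra of $G_L$ for a representation of dimension $27$. The Rost invariant of the torsor defined by $(\lambda)$ is $\pm(\lambda)\cup[D]$ (\cite{GQ08}). Hence $(\lambda)\cup[D]=0$.

Suppose that $G_L$ is isotropic. As $L$ is $3$-special, $G_L$ is split or has Tits index ${}^1E_{6,2}^{16}$. In the second case, $D$ has index $3$ and its splitting fields split $G$ (\cite{Ti66}). By (\cite{MS82}, Theorem 12.2), $\lambda$ is a reduced norm of $D$, so it is a norm from a splitting field.

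Suppose that $G_L$ is anisotropic. We use the valuation defined by $t_1,\ldots,t_n$, whose residue field is algebraic over $k$. By Lemmata \ref{integral} and \ref{small}, we may assume that $g\in H(\cO_L)$ and that $\phi_g:A_L\to\mu$ is injective. Groups of type $E_6$ over $\kappa_L$ are isotropic, so $A_L\neq1$ by Lemma \ref{integral}. By (\ref{residue}), the extension $L'=L(\lambda^{1/3})$ is ramified and $A_{L'}=1$.

The ring $\HH^*(L,\Z/3)$ is the exterior algebra over $\HH^*(\kappa_L,\Z/3)$ on any set of elements of $L^*$ whose values form a basis of the value group modulo $3$ (\cite{Wa83}). We may take $\lambda$ as one of them. So $[D]$ is a multiple of $(\lambda)$, and it is split by $L'$. Since $A_{L'}=1$, the group $G_{L'}$ has good reduction. Its special fibre is of inner type with trivial Tits class, and simply connected groups have trivial $\HH^1$ over $\kappa_{L'}$. So the special fibre is split, and so is $G_{L'}$. As $\lambda$ is a norm from $L'$, we are done.

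\subsection*{Case II : $q=2$}
Let $\tau$ generate $\Gal(L/K)$.

Suppose first that $G_L$ is isotropic. We argue as in (\cite{PR94}, Chapter 6). The type of a minimal parabolic $L$-subgroup is stable under $\tau$ and under opposition, and the variety of parabolic subgroups of this type is $L$-rational. Its Weil restriction to $K$ is then $K$-rational. So there is a minimal parabolic subgroup $Q$ of $G^{\ad}_L$ which is opposite to $\tau(Q)$. The Levi subgroup $M=Q\cap\tau(Q)$ is defined over $K$. The group $G^{\ad}(L)$ is generated by $M(L)$ and unipotent elements, which are all good.

From now on $G_L$ is anisotropic. We use the composite of the valuation defined by $t_1,\ldots,t_n$ with the valuation of $k$. Its residue field $\kappa$ is perfect, of characteristic $\neq 2$, with $\cd\kappa\leq1$. By Lemma \ref{integral}, we may assume that $g\in H(\cO_L)$. We may also assume that $g$ lies in no $M_x$ with $1\neq x\in A_L$, so that Lemma \ref{small} applies.

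\begin{lemma}
\label{D4}
$G$ is of type $D_4$, the group $T:=H^\circ$ is a maximal torus containing $A_L$, and $\phi_g:A_L\to\mu$ is an isomorphism. Every nontrivial element of $A_L$ lifts to an element of $\SO_8$ with eigenvalues $1$ and $-1$, each of multiplicity $4$.
\end{lemma}

\begin{proof}
Reductive groups over $\kappa_L$ are quasi-split (\cite{St65}). By Lemma \ref{integral}, the special fibre of $H^\circ$ is therefore a torus, and hence $H^\circ$ is a torus. So the fixed subalgebra of $A_L$ in $\mathfrak g=\mathrm{Lie}(G_{\overline K})$ is abelian.

If an automorphism of order at most $2$ of a reductive Lie algebra has abelian fixed subalgebra, then all simple factors are stable under it and isomorphic to $\mathfrak{sl}_2$. This rules out $|A_L|\leq2$. By Lemma \ref{small}, $G$ is of type $D_n$ and $|A_L|=4$.

Let $x\in A_L$ have order $2$. Then $\mathfrak g^x$ is $\mathfrak{gl}_n$ or $\mathfrak{so}_a\oplus\mathfrak{so}_{2n-a}$. Apply the same remark to the action of $A_L/\langle x\rangle$ on $\mathfrak g^x$. We find that $n=4$, that $\mathfrak g^x=\mathfrak{so}_4\oplus\mathfrak{so}_4$ and that $\mathfrak g^{A_L}$ has dimension $4$. So $T$ is a maximal torus. As $A_L$ acts trivially on $T$, it lies in $T$. Lemma \ref{small} now shows that $\phi_g$ is bijective.
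\end{proof}

In particular, $A_L\simeq(\Z/2)^2$ and its elements are fixed by the Galois group. The isomorphism $\phi_g$ is defined over $L$, so $\mu$ is constant over $L$.

\textbf{Subcase IIa}: $L/K$ is unramified. Then $A_L=A_K$, and $H$ is defined over $\cO_K$. The map $h\mapsto\phi_h$ factors through a homomorphism from $W':=H/T$ to $\Hom(A_L,\mu)$.

\begin{lemma}
\label{weyl}
Let $w\in W'(\overline K)$. If $\phi_w$ is bijective, then $w^2=-1$. Otherwise $w^2=1$.
\end{lemma}

\begin{proof}
Over $\overline K$, write $T=\SO_2^4/\{\pm1\}$, and let $z$ generate the kernel of $\Spin_8\to\SO_8$. By Lemma \ref{D4}, the nontrivial elements of $A_L$ are
\[x_1=(1,1,-1,-1),\qquad x_2=(1,-1,1,-1),\qquad x_3=x_1x_2.\]
So $W'$ consists of the signed permutations $w=(\epsilon,\pi)$ with $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1$ and $\pi$ in the normal Klein subgroup of $S_4$.

If $\pi=1$, then $w^2=1$ and $\phi_w$ takes values in $\langle z\rangle$. Otherwise we may assume that $\pi=(12)(34)$. Then $w$ sends $x_2$ to $-x_2$ in $\SO_8$, so $\phi_w(x_2)\notin\langle z\rangle$. It preserves the two eigenspaces of $x_1$ and has determinant $\epsilon_1\epsilon_2$ on each. So $\phi_w(x_1)=z$ if $\epsilon_1\epsilon_2=-1$, and $\phi_w(x_1)=1$ if $\epsilon_1\epsilon_2=1$. Since $w^2$ is the scalar $\epsilon_1\epsilon_2$, the lemma follows.
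\end{proof}

Let $w$ and $\overline w$ be the images of $g$ and $\tau(g)$ in $W'$. Both $\phi_w$ and $\phi_{\overline w}=\tau\circ\phi_w$ are bijective. The map $\phi_{w\overline w}=(1+\tau)\circ\phi_w$ is not, because $1+\tau$ is nilpotent on $\mu$. By Lemma \ref{weyl}, we have $w^2=\overline w^2=-1$ and $(w\overline w)^2=1$. Hence $w\overline w=\overline ww$, so this element is fixed by $\tau$.

The component of $H$ above $w\overline w$ is thus a $T$-torsor over $\cO_K$. Since $\cd\kappa\leq1$, it has a point $g'$. The restriction of $\N_{L/K}(\delta(g))$ to $L$ is $\delta(g\,\tau(g))$. So by (\ref{residue}), the class $\N_{L/K}(\delta(g))\,\delta(g')^{-1}$ is trivial on inertia, and it comes from $\HH^1(\cO_K,\mu)$. Let $\tilde T$ be the preimage of $T$ in $G$. As $\HH^1(\cO_K,\tilde T)=0$, this class lies in $\cN_G(K)$. Hence $g$ is good.

In the remaining subcases, $L/K$ is ramified. Pick $\iota\in I_K\setminus I_L$ and set $y=\eta_\iota$. Then $x:=y^2$ lies in $A_L$. We can write $G=\Spin(B,\sigma)$ for an algebra $B$ of degree $8$ with orthogonal involution $\sigma$. Lift $y$ to an isometry $\hat y\in B\otimes\overline K$. The Galois conjugates of $\hat y$ have the form $\pm\hat y^j$ with $j$ odd.

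\textbf{Subcase IIb}: $y$ is an outer automorphism. Then $\hat y$ has determinant $-1$, so its eigenvalues $1$ and $-1$ have odd multiplicities. The sum of these is the multiplicity of $1$ in $\hat y^2$, which is $4$ or $8$ by Lemma \ref{D4}. So the two multiplicities differ, and no $-\hat y^j$ is a Galois conjugate of $\hat y$. The projector onto the $1$-eigenspace of $\hat y$ therefore lies in $B$. Its rank is odd, so $B$ is split. By Theorem \ref{known}(2), $g$ is good.

\textbf{Subcase IIc}: $y$ is inner and $x=1$. The Galois group of $K$ is generated by that of $L$ and by $\iota$, so $\mu$ is constant over $K$. Write $L=K(s)$ with $s^2\in K$. The group $L^*/L^{*2}$ is generated by $K^*$ and $s$. Quadratic characters coming from $K$ vanish on $\iota^2$, while the character of $s$ does not. By (\ref{residue}), $\delta(g)$ vanishes on $\iota^2$. So $\delta(g)$ is the restriction of some $\lambda\in\HH^1(K,\mu)$, and its norm is $\lambda^2=1$.

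\textbf{Subcase IId}: $y$ is inner and $x\neq1$. Again $\mu$ is constant over $K$. By triality, we can choose $(B,\sigma)$ so that $\phi_g(x)$ generates the kernel of $G\to\SO(B,\sigma)$. The involution $\hat y^2$ is Galois invariant. Its eigenspaces decompose $(B,\sigma)$ as an orthogonal sum of $K$-algebras with involution $(B_+,\sigma_+)$ and $(B_-,\sigma_-)$ of degree $4$.

The $(-1)$-eigenspace of $\hat y^2$ is the sum of two eigenspaces of $\hat y$. These are transversal isotropic planes, so they belong to the same family. The Galois group permutes them, and hence preserves this family. Therefore $\sigma_-$ has trivial discriminant.

By the choice of $(B,\sigma)$, a similitude over $L$ representing $g$ commutes with $\hat y^2$. So it is a sum of similitudes $g_+$ and $g_-$. Since $g\notin M_x$, both are improper. An algebra with an orthogonal involution of trivial discriminant which has an improper similitude is split (\cite{KMRT98}, Theorem 13.38). Hence $\sigma_L$ is adjoint to a quadratic form $q_+\perp q_-$.

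Let $r$ be the product of a reflection of $q_+$ and a reflection of $q_-$. Since special orthogonal groups are rational, $r$ is $R$-equivalent to $1$ and hence good. The element $gr$ lies in $M_x(L)$, so it is good as well. Thus $g$ is good, and Theorem \ref{npspecial} is proved. \qed

\section{Over higher local fields}
We can now state and prove the main result.

\begin{theorem}
\label{main}
Let $K$ be an admissible field and $G$ a connected linear algebraic group over $K$.
\begin{enumerate}
\item Every $G$-torsor over $K$ with a zero-cycle of degree $1$ has a $K$-point.
\item If $L_1,\ldots,L_m$ are finite extensions of $K$ whose degrees have greatest common divisor $1$, then $\HH^1(K,G)\to\prod_i\HH^1(L_i,G)$ is injective.
\item If $G$ is reductive, then the norm principle holds for $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (2) follows from (1) by twisting. We prove (1) and (3) by induction on the level $n$, by checking the hypotheses of Proposition \ref{reduction}. Let $K'/K$ be a finite extension. It is admissible of level $n$.

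The second hypothesis is Theorem \ref{npspecial}. If $n=0$, the first one holds because simply connected groups over $K'$ have trivial $\HH^1$. If $n>0$, then $K'\simeq E\ls{t}$ with $E$ admissible of level $n-1$. By induction, Serre's property holds for all reductive groups over $E$. Theorem \ref{hensel} then gives the first hypothesis.
\end{proof}

\section{Examples}
A $p$-adic field with $p\neq2$ is admissible of level $0$. So is $k\ls{t}$ when $k$ has characteristic $0$ and $\cd k\leq1$. Over such a field $k$ itself, all torsors under connected linear groups are trivial (\cite{St65}). Theorem \ref{main} therefore gives the following.

\begin{corollary}
\label{cor-fields}
Let $k$ be a finite extension of $\mathbb{Q}_p$ with $p\neq 2$, or a field of characteristic $0$ with $\cd k\leq1$, such as $\mathbb{C}(x)$ or $\mathbb{Q}^{\mathrm{ab}}$. Then for every $n$, Serre's question has a positive answer for all connected linear algebraic groups over $k\ls{t_1}\cdots\ls{t_n}$.
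\end{corollary}

By \cite{Fl04} and \cite{Pa05}, the corollary does not extend from torsors to homogeneous spaces, or even to projective ones.

The hypothesis $p\neq2$ was used only in Case II of the proof of Theorem \ref{npspecial}. Theorem \ref{hensel} does not need it, and together with Sansuc's theorem (\cite{Sa81}) it gives a further family of examples.

\begin{corollary}
Let $k$ be a number field or any $p$-adic field. Then Serre's property holds for every simply connected semisimple group over $k\ls{t}$.
\end{corollary}

For two of the exceptional types, no assumption on the residue field is needed.

\begin{corollary}
Let $E$ be any field of characteristic $0$. Let $G$ be a simply connected group over $E\ls{t}$, of type $F_4$ or of trialitarian type $D_4$, which is not defined over $E$. Then Serre's property holds for $G$.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{hensel} uses Serre's property over $E$ only for a group $M_f$ with $f$ a $1$-stable facet. If $f$ were hyperspecial, then $G$ would be obtained from $M_f$ by extension of scalars. So $f$ is not hyperspecial. Hence $M_f$ is either simple of type $G_2$, or has only factors of types $A$, $B$ and $C$. These groups have Serre's property by \cite{Bl11} and \cite{Bh16}.
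\end{proof}

\end{document}
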